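\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sign}{\mathcal{S}}
\newcommand{\side}{\mathcal{S}'}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\owqa}{\mathsf{OWQA}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\exptime}{\mathsf{EXPTIME}}
\newcommand{\twoexp}{\mathsf{2EXPTIME}}

\title{A short proof of linearization\\ for guarded TGDs with a side signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amarilli and Benedikt showed that guarded TGDs can be translated into linear TGDs
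at a cost governed by the width of the rules and by the \emph{side signature},
the set of relations allowed next to a guard. It follows that query answering is
in $\exptime$ when the side signature has bounded arity, and in $\np$ when it is
fixed and the width is bounded. Their proof goes through a normal form, a
calculus of derived rules, and several restricted versions of the chase.

We give a direct proof that needs none of these. A single loop copies side facts
between small instances, the linear rules are read off from its output, and one
induction shows that their ordinary chase satisfies the original rules. The
argument applies unchanged to rules with several head atoms, for which the $\np$
bound had been left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{open-world query answering} ($\owqa$) we are given a finite set of
facts~$I_0$, a set of rules~$\Sigma$, and a conjunctive query~$Q$. We must decide
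whether $Q$ is true however $I_0$ is extended so as to satisfy~$\Sigma$. The
rules considered here are \emph{guarded tuple-generating dependencies} (GTGDs),
in which one atom of the body, the guard, mentions all the variables of the
body. For these rules the problem is $\twoexp$-complete~\cite{CGK13}.

Amarilli and Benedikt~\cite{AB26} showed that guards of high arity are not by
themselves responsible for this complexity. They require the body atoms other
than the guard to come from a \emph{side signature}. They also consider the
\emph{width} of a rule, the number of variables passed from its body to its
head. They obtain two bounds, neither of which restricts the arity of the guards.

\begin{result}\label{res:exp}
For every constant $a'$, $\owqa$ is in $\exptime$ for GTGDs obeying a side
signature of arity at most~$a'$.
\end{result}

\begin{result}\label{res:np}
For every fixed side signature and every constant $w$, $\owqa$ is in $\np$ for
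GTGDs of width at most~$w$ obeying that side signature.
\end{result}

Both follow from their main theorem, which replaces the GTGDs by \emph{linear}
TGDs, that is, rules with a single body atom. The purpose of this paper is to
give a short, self-contained proof of that theorem.

\paragraph*{A direct route to linearization.}
The proof in~\cite{AB26} shows that every derivation by the GTGDs can be
rearranged into one that linear rules can imitate. It normalizes the rules,
adapts the one-pass chase theorem of~\cite{BBG24}, proves a calculus of derived
rules complete, saturates the initial instance by a second procedure, and then
passes through a ``shortcut'' chase.

We do not rearrange derivations. We check that the chase of the linear rules is
a \emph{model} of the GTGDs, so that it satisfies every query they entail. This
chase is glued together from small pieces, and it is a model as soon as adjacent
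pieces have the same side facts on the values they share. Our algorithm copies
side facts until this is the case. It treats all rules alike, with or without
existential variables, and it treats the initial instance as one more piece.

Two improvements come at no cost. The degree of the polynomial in the running
time depends only on the arity of the side signature. Also, rule heads may
contain several atoms, so Result~\ref{res:np} holds for multi-headed GTGDs. This
answers a question raised in~\cite[Section~3]{AB26}.

\paragraph*{Paper structure.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:results}
discusses earlier work, states the theorem, and derives the two complexity
bounds. The theorem is proved in Sections~\ref{sec:saturation}
and~\ref{sec:linearize}, and Section~\ref{sec:conc} concludes. The appendix
proves a property of linear rules that is needed for the complexity bounds but
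not for the theorem.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Instances and queries.}
A \emph{signature} is a finite set of relations, each with a positive arity; its
\emph{arity} is the largest of these. An \emph{instance} $I$ is a possibly
infinite set of facts, and $\dom(I)$ is the set of values occurring in it. A
\emph{homomorphism} $h\colon I\to M$ is any map from $\dom(I)$ to $\dom(M)$ with
$h(I)\subseteq M$. We identify a conjunction of atoms with the finite instance
whose values are its variables, and conversely. A \emph{conjunctive query} (CQ)
is an existentially closed conjunction of atoms; it \emph{holds} in $M$ if it has
a homomorphism to~$M$. As in~\cite{AB26}, queries and rules have no constants.
We write $|\cdot|$ for the length of an encoding, which is always positive.

\paragraph*{Dependencies.}
A \emph{TGD} is a rule $\sigma\colon\beta\to\exists\vec z\,\eta$, where the
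\emph{body} $\beta$ and the \emph{head} $\eta$ are nonempty conjunctions of
atoms, and $\vec z$ lists the variables of $\eta$ that are not in~$\beta$. The
other variables of $\eta$ are \emph{exported}, and their number is the
\emph{width} of~$\sigma$. The TGD is \emph{full} if $\vec z$ is empty,
\emph{single-headed} if $\eta$ is one atom, and \emph{linear} if both $\beta$ and
$\eta$ are one atom. An \emph{inclusion dependency} (ID) is a linear TGD in which
neither atom repeats a variable.

A \emph{trigger} in an instance $M$ is a pair $(\sigma,h)$ where
$h\colon\beta\to M$ is a homomorphism. It is \emph{satisfied} if some
homomorphism $\eta\to M$ agrees with $h$ on the exported variables. We call $M$ a
\emph{model} of a finite set $\Sigma$ of TGDs if all triggers of rules of
$\Sigma$ in $M$ are satisfied.

\paragraph*{Entailment and the chase.}
We write $I,\Sigma\models Q$ if $Q$ holds in every model of $\Sigma$ that
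contains~$I$. The $\owqa$ problem is to decide this, with a finite $I$, $\Sigma$
and $Q$ all given as input. A pair $I',\Sigma'$ \emph{emulates} $I,\Sigma$ on a
signature $\sign$ if the two pairs entail the same CQs over~$\sign$.

To \emph{fire} a trigger $(\sigma,h)$ is to add a copy of the head of $\sigma$,
with each exported variable $x$ replaced by $h(x)$ and with $\vec z$ replaced by
distinct fresh values. The \emph{chase} of a finite instance $I$ by $\Sigma$ is
the result of a possibly infinite sequence of firings, starting from $I$, in
which every trigger that arises is eventually fired. It is a model of $\Sigma$
containing~$I$. Any homomorphism from $I$ to a model of $\Sigma$ extends to the
chase, one firing at a time. This gives the following standard fact (see,
e.g.,~\cite{FKMP05}).

\begin{fact}\label{fact:chase}
The following are equivalent: \textup{(i)} $I,\Sigma\models Q$; \textup{(ii)} $Q$
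holds in the chase of $I$ by~$\Sigma$; \textup{(iii)} $Q$ holds in every model of
$\Sigma$ to which $I$ has a homomorphism.
\end{fact}

\paragraph*{Semi-width.}
The \emph{position graph} of a set of TGDs has the argument positions of the
relations as vertices. It has an edge from $p$ to $q$ when some rule has a
variable at position $p$ in its body and at position $q$ in its head. A set of
TGDs has \emph{semi-width} at most $w$ if it splits into a set of width at most
$w$ and a set with an acyclic position graph~\cite{AB22}.

\section{Result statements}\label{sec:results}

\paragraph*{Earlier work.}
For GTGDs, $\owqa$ is $\twoexp$-complete in general and $\exptime$-complete for
bounded arity~\cite{CGK13}. For IDs it is in $\pspace$, and in $\np$ for bounded
width~\cite{JK84}. Linearization of guarded rules is due to Gottlob, Manna and
Pieris~\cite{GMP14}, who also studied multi-headed guarded rules when the whole
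signature is fixed~\cite{GMP20}. Baget, Bienvenu, Mugnier and
Thomazo~\cite{BBMT26} give another linearization, doubly exponential in general,
for path queries. To our knowledge, the only previous full proof of the
side-signature bounds is that of~\cite{AB26}.

Our construction reuses several ideas from this literature. Our types are a
variant of the \emph{childish instances} of~\cite{AB26}, and our two kinds of
linear rules correspond to their (Lift) and (Instantiate) rules. The principle
that a subtree of the guarded chase is determined by a bounded set of facts at
its root comes from~\cite{CGK13,CGL12}. Computing a fixpoint over finitely many
abstract pieces of the chase is the idea of the \emph{pattern saturation} of
Rudolph, Thomazo, Baget and Mugnier~\cite{RTBM14}, and it resembles procedure
summaries in program analysis~\cite{SP81}. What we add is that a fixpoint
exchanging only side facts on exported values already gives the whole theorem,
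with a very short correctness proof.

\paragraph*{Side signature.}
The class of rules is the following.

\begin{defi}[\cite{AB26}]
Let $\side\subseteq\sign$. A TGD over $\sign$ is a \emph{GTGD obeying $\side$} if
its body has an atom, the \emph{guard}, that contains all variables of the body,
and all other body atoms use relations of~$\side$. Facts over $\side$ are called
\emph{side facts}.
\end{defi}

Guards and head atoms may use any relation of $\sign$, including those
of~$\side$.

\paragraph*{Linearization result.}
We prove the main theorem of~\cite{AB26} in the following form.

\begin{thm}\label{thm:main}
Fix $a'\in\mathbb N$. There is an algorithm whose input is a signature $\sign$ of
arity~$a$, a subsignature $\side$ with $n'$ relations of arity at most~$a'$, a
finite instance $I_0$ over $\sign$, and a set $\Sigma$ of GTGDs over $\sign$
obeying $\side$, of maximal width~$w$. It outputs an instance $I_0^\Lin$ and a
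set $\Sigma'$ of linear TGDs, over $\sign$ and some new relations, that emulate
$I_0,\Sigma$ on~$\sign$. Moreover:
\begin{enumerate}
\item[(a)] $\Sigma'=\Sigma_1\cup\Sigma_2$, where $\Sigma_1$ consists of IDs of
  width at most $w$ between new relations, and $\Sigma_2$ consists of full linear
  TGDs from new relations to relations of~$\sign$. In particular, $\Sigma'$ has
  semi-width at most~$w$.
\item[(b)] The arity of each new relation is at most the number of variables in
  some head of~$\Sigma$. In particular, it is at most $a$ if $\Sigma$ is
  single-headed.
\item[(c)] The running time is polynomial in $|\Sigma|+|I_0|$ and in
  $w^w\,2^{n'w^{a'}}$, for a polynomial depending only on~$a'$.
\end{enumerate}
\end{thm}

The statement in~\cite{AB26} is for single-headed rules. With $w'=\max(a',w)$ and
$s=|\Sigma|\times a\times|I_0|$, it asks for semi-width at most~$w'$, arity at
most~$a$, and time $P_1(s)^{P_2(w',n')}$, for polynomials $P_1,P_2$ depending
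only on~$a'$. The first two requirements follow from (a) and~(b). Since
$|\Sigma|+|I_0|\le 2s$ and $w^w\le 2^{w^2}$, the third follows from~(c), with
$P_1(s)=2s$ and $P_2(w',n')=c\,(1+(w')^2+n'(w')^{a'})$ for a constant $c$
depending on~$a'$.

\paragraph*{Deriving Results~\ref{res:exp} and~\ref{res:np}.}
To answer queries under the linear rules we use the next proposition, which is
proved in Appendix~\ref{apx:short}.

\begin{prop}\label{prop:short}
Let $\Sigma'$ be as in Theorem~\ref{thm:main}(a), with new relations of arity at
most~$m$. In time polynomial in $|\Sigma'|$ and $(m+1)^w$ we can compute a set
$\Sigma^+$ of linear TGDs with the following property. For every finite instance
$I$ and every CQ $Q$ over $\sign$ with $k$ atoms, $I,\Sigma'\models Q$ if and
only if $Q$ holds in some instance obtained from $I$ by at most $3k$ firings of
rules of~$\Sigma^+$.
\end{prop}

\begin{proof}[Proof of Results~\ref{res:exp} and~\ref{res:np}, for single-headed
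or multi-headed GTGDs]
Compute $I_0^\Lin$ and $\Sigma^+$, and let $L$ be the time this takes. As
$m,w\le|\Sigma|$, the bound $L$ is singly exponential in the setting of
Result~\ref{res:exp} and polynomial in that of Result~\ref{res:np}. By
Proposition~\ref{prop:short}, entailment is certified by at most $3k$ firings,
each given by a rule and a fact, together with a fact for each atom of~$Q$. A
certificate has $O(k\log(L+k))$ bits and can be checked in time polynomial in
$L+|Q|$. For Result~\ref{res:exp} we try all certificates, and for
Result~\ref{res:np} we guess one.
\end{proof}

\paragraph*{Roadmap.}
It remains to prove Theorem~\ref{thm:main}. We fix its input, and discard the
relations that occur in neither $\Sigma$ nor~$I_0$. In
Section~\ref{sec:saturation} we list the small instances that a firing can
create, and saturate them with side facts. In Section~\ref{sec:linearize} we turn
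each of them into a relation and verify the emulation.

\section{Saturating the types}\label{sec:saturation}

For an instance $B$ and a set of values $X$, let $B[X]$ be the set of \emph{side}
facts of $B$ whose values all lie in~$X$.

\begin{defi}
A \emph{type} is an instance obtained from the head of a rule of $\Sigma$ by
replacing the exported variables with numbers from $\{1,\dots,w\}$, not
necessarily distinct, and then adding any set of side facts on the numbers used.
The existential variables are kept as values. A \emph{seed} is a type or the
instance~$I_0$.
\end{defi}

Let $t=(\sigma,h)$ be a trigger in a finite instance $B$, with $\sigma\in\Sigma$.
Let $X_t$ be the image under $h$ of the exported variables, and let $H_t$ be the
copy of the head produced by firing~$t$. Distinct triggers in $B$ are given
disjoint sets of fresh values. Number the values of $X_t$ in order of first
occurrence in the head, and rename each fresh value back to its variable. This
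turns $H_t\cup B[X_t]$ into a type~$K$. The inverse renaming $\pi$ is injective
and satisfies
\begin{equation}\label{eq:succ}
  \pi(K)=H_t\cup B[X_t].
\end{equation}
We call $(K,\pi)$ the \emph{successor} of $t$ in~$B$.

\paragraph*{The algorithm.}
We keep an instance $J^*$ for every seed $J$, initially $J^*=J$, and run the
following loop.
\begin{quote}
While some seed $J$ has a trigger $t$ in $J^*$ whose successor $(K,\pi)$ in $J^*$
satisfies $\pi(K^*)[X_t]\not\subseteq J^*$, add the facts $\pi(K^*)[X_t]$
to~$J^*$.
\end{quote}
Successors are always computed in the current~$J^*$, and the choices may be made
in any order. Only side facts on existing values are added. Hence
$\dom(J^*)=\dom(J)$ throughout, so that $\pi(K^*)$ is well defined, and the loop
terminates.

\begin{exa}
Take the side relations $U,V,W$, the instance $I_0=\{R(b,c),U(c)\}$, and the
rules
\[
R(x,y)\to\exists z\,R(y,z),\qquad
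R(x,y)\wedge U(x)\to V(y),\qquad
R(x,y)\wedge V(y)\to W(x).
\]
The only trigger in $I_0$ has as successor the type $K=\{R(1,z),U(1)\}$, with
$\pi(1)=c$. In $K^*$, the second rule has a trigger with successor type
$\{V(1)\}$, and the loop adds $V(z)$ to~$K^*$. The third rule then adds $W(1)$ in
the same way. Finally, $W(1)$ is copied from $K^*$ to $I_0^*$ as~$W(c)$. The
successor type of the trigger in $I_0^*$ is now $K\cup\{W(1)\}$.
\end{exa}

From now on, $J^*$ denotes the final instance unless we say otherwise. We need
two properties. The first is essentially the exit condition of the loop.

\begin{lem}\label{lem:agree}
If $J$ is a seed and $t$ is a trigger in $J^*$ with successor $(K,\pi)$, then
$\pi(K^*)[X_t]=J^*[X_t]$.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ holds because the loop has stopped. The inclusion
$\supseteq$ follows from $K\subseteq K^*$ and~\eqref{eq:succ}.
\end{proof}

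The second says that the loop adds only facts that $\Sigma$ forces.

\begin{lem}\label{lem:sound}
Let $M$ be a model of $\Sigma$, let $J$ be a seed, and let $g\colon J\to M$ be a
homomorphism. Then:
\begin{enumerate}
\item[(i)] $g(J^*)\subseteq M$;
\item[(ii)] for every trigger $t$ in $J^*$, with successor $(K,\pi)$, we can
  extend $g$ to the fresh values of $t$ so that $g\circ\pi$ is a homomorphism
  from $K$ to~$M$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that both statements hold at every stage of the loop, for all $J$
and~$g$. At any stage, (i) implies~(ii). Indeed, if $t=(\sigma,h)$, then
$(\sigma,g\circ h)$ is a trigger in $M$ by~(i). It is satisfied, so $g$ extends
to the fresh values of $t$ with $g(H_t)\subseteq M$. By \eqref{eq:succ} and~(i),
we get $g(\pi(K))\subseteq M$.

Statement (i) holds initially. Consider an iteration that adds $\pi(K^*)[X_t]$
to~$J^*$. Just before it, extend $g$ as in~(ii), and apply (i) to the seed $K$
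and the homomorphism $g\circ\pi$. This gives $g(\pi(K^*))\subseteq M$. So $g$
maps the added facts into $M$, and (i) is preserved.
\end{proof}

\section{The linearization and its correctness}\label{sec:linearize}

For each type $K$, let $\vec x_K$ list $\dom(K)$ without repetition, and let
$R_K$ be a new relation whose arity is the length of~$\vec x_K$. For each seed
$J$, put
\[
  \Lin(J)=J^*\cup\{\,R_K(\pi(\vec x_K)) \mid
     (K,\pi)\text{ is the successor of a trigger in }J^*\,\}.
\]
The output instance is $I_0^\Lin=\Lin(I_0)$. The output set $\Sigma'$ consists of
the rules
\[
  R_J(\vec x_J)\to\exists\vec z\;A
  \qquad\text{for every type $J$ and every $A\in\Lin(J)$,}
\]
where values are read as variables, and $\vec z$ lists the values of $A$ outside
$\dom(J)$.

We check the two directions of the emulation. Fix a CQ $Q$ over~$\sign$.

\begin{prop}\label{prop:sound}
If $I_0^\Lin,\Sigma'\models Q$, then $I_0,\Sigma\models Q$.
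\end{prop}

\begin{proof}
Let $M\supseteq I_0$ be a model of~$\Sigma$. Form $M'$ by adding to $M$ the fact
$R_K(f(\vec x_K))$ for every type $K$ and every homomorphism $f\colon K\to M$. By
Lemma~\ref{lem:sound}, every homomorphism from a seed $J$ to $M$ extends to a
homomorphism from $\Lin(J)$ to~$M'$: the extensions for different triggers
involve disjoint fresh values, so they can be combined. For the types, this shows
that $M'$ is a model of~$\Sigma'$. For $J=I_0$, it shows that $I_0^\Lin$ has a
homomorphism to~$M'$. So $Q$ holds in $M'$ by Fact~\ref{fact:chase}. As $Q$ is
over $\sign$, it holds in~$M$.
\end{proof}

\begin{prop}\label{prop:complete}
If $I_0,\Sigma\models Q$, then $I_0^\Lin,\Sigma'\models Q$.
\end{prop}

\begin{proof}
Let $C$ be the chase of $I_0^\Lin$ by~$\Sigma'$. It contains $I_0$, so by
Fact~\ref{fact:chase} it suffices to show that $C$ is a model of~$\Sigma$.

The \emph{bag} of a fact $R_J(g(\vec x_J))$ of $C$ is the instance $g(J^*)$. Here
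$g$ is injective, because facts over new relations repeat no value in $I_0^\Lin$,
and the rules of $\Sigma'$ preserve this. We also count $B_0=I_0^*$ as a bag,
with $J=I_0$ and $g$ the identity. List the other bags as $B_1,B_2,\dots$ in the
order in which their facts enter $C$, beginning with those of $I_0^\Lin$ in any
order. By the definition of $\Sigma'$, the facts of $C$ over $\sign$ are exactly
the facts of the bags.

\smallskip\noindent
\emph{Any two bags have the same side facts on their common values.}
Let $k<i$ and $Y=\dom(B_i)\cap\dom(B_k)$. We prove $B_i[Y]=B_k[Y]$ by induction
on~$i$. The fact defining $B_i$ was created from an earlier bag $B_j=g(J^*)$ and
a trigger $t$ in $J^*$, with successor $(K,\pi)$; for the facts of $I_0^\Lin$ we
have $j=0$. Thus $B_i=g(\pi(K^*))$, where $g$ is extended injectively by sending
the fresh values of $t$ to values that occur in no earlier bag. It follows that
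$Y\subseteq g(X_t)\subseteq\dom(B_j)$. Lemma~\ref{lem:agree} now gives
$B_i[Y]=B_j[Y]$. Finally $B_j[Y]=B_k[Y]$, either because $j=k$ or by the
induction hypothesis.

\smallskip\noindent
\emph{Every trigger $(\sigma,h)$ in $C$ with $\sigma\in\Sigma$ is satisfied.}
The image of the guard lies in some bag $B=g(J^*)$. Every other body atom is
mapped to a side fact that lies in some bag and has all its values in $\dom(B)$.
By the previous paragraph, this fact also lies in~$B$. Hence
$t=(\sigma,g^{-1}\circ h)$ is a trigger in~$J^*$. Let $(K,\pi)$ be its successor,
so that $R_K(\pi(\vec x_K))\in\Lin(J)$. Then $C$ contains
$R_K(g'(\pi(\vec x_K)))$ for some extension $g'$ of~$g$: this fact is in
$I_0^\Lin$ if $B$ is $B_0$, and otherwise it is produced by a rule of~$\Sigma'$.
Its bag contains $g'(\pi(K))$, and hence $g'(H_t)$ by~\eqref{eq:succ}. This is an
image of the head of $\sigma$ that agrees with $h$ on the exported variables.
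\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Emulation is given by Propositions~\ref{prop:sound} and~\ref{prop:complete}.

For (a), let $\Sigma_2$ consist of the rules with $A\in J^*$, which are full.
Their position graph only has edges from new relations to relations of $\sign$,
so it is acyclic. Each remaining rule comes from a trigger $t$ and has the head
$R_K(\pi(\vec x_K))$ with $\pi$ injective. It is therefore an ID, and it exports
$X_t$, which has at most $w$ elements. For (b), a type has at most as many values
as the head it comes from has variables.

For (c), let $N=|\Sigma|+|I_0|$. The number of types is at most
$T=N\,w^w\,2^{n'w^{a'}}$, and they can be listed directly from their definition.
A seed has at most $N$ values and at most $N$ facts outside~$\side$. There are at
most $N$ side relations, hence at most $N^{a'+1}$ side facts on these values. So
each $J^*$ has size polynomial in $N$, and the loop makes at most
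$(T+1)N^{a'+1}$ iterations. A trigger is determined by its rule and the image of
its guard, so the triggers in $J^*$ and their successors can be listed in time
polynomial in~$N$. Each iteration, and the writing of the output, therefore takes
time polynomial in $N$ and~$T$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have obtained the linearization theorem of Amarilli and Benedikt, and its two
complexity bounds, from one saturation loop and a direct check that the resulting
chase is a model. The role of each hypothesis is easy to locate. Guardedness
places the values of every trigger inside one bag. The side signature limits the
relations on which bags must agree, and the width limits the number of values on
which they must agree. The shape of the heads plays no role, which is why
multi-headed rules are covered. We have not addressed the questions
of~\cite{AB26} about constants in rules and about $\pspace$ upper bounds.

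\appendix

\section{Proof of the short-derivation result
(Proposition~\ref{prop:short})}\label{apx:short}

We reduce a match in the chase to a small skeleton by closing it under lowest
common ancestors. This is the device behind the bound of Johnson and
Klug~\cite{JK84}, as presented in~\cite{AB22,AB26}; see also the small witnesses
of~\cite{GMP15}. We then replace each path of the skeleton by one composite rule.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
An ID from $R$ to $R'$ is described by a partial injection from the positions of
$R$ to those of $R'$, which says where values are copied. Its width is the size
of this injection. An ID from $R$ to $R'$ and an ID from $R'$ to $R''$ imply the
ID from $R$ to $R''$ described by the composite injection, whose width is no
larger than theirs. Let $\Sigma^+$ consist of $\Sigma_2$ and the closure of
$\Sigma_1$ under composition. Between two new relations there are at most
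$(m+1)^{2w}$ IDs of width at most $w$, so $\Sigma^+$ can be computed in the
stated time. Its rules are consequences of $\Sigma'$, which gives the ``if''
direction.

Conversely, suppose that $I,\Sigma'\models Q$, and fix a homomorphism from $Q$ to
the chase of $I$ by~$\Sigma'$. The facts of the chase over new relations form a
forest. Those of $I$ are the roots, and the parent of any other is the fact from
which it was first produced, by a rule of~$\Sigma_1$. Within the forest, a fresh
value introduced at a node occurs only in the subtree of that node.

Each fact in the image of $Q$ is in $I$ or is produced from a node of the forest
by a rule of~$\Sigma_2$. For each fact of the second kind, mark one such node.
Then mark the lowest common ancestor of any two marked nodes in the same tree. We
obtain at most $2k$ marked nodes, and they are closed under lowest common
ancestors. Mark all the roots as well.

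Starting from $I$, we produce the marked nodes that are not roots, ancestors
first, with one firing each. Let $F$ be such a node, and let $F'$ be its nearest
marked proper ancestor. The IDs on the path from $F'$ to $F$ compose to a rule
$\delta\in\Sigma^+$. The fact $F$ holds the values that $\delta$ copies from
$F'$. At its other positions it holds distinct values introduced on the path
strictly below~$F'$. Any marked node $G$ containing one of these values lies in
the subtree of $F$, since otherwise the lowest common ancestor of $F$ and $G$
would be a marked node strictly between $F'$ and~$F$. So these values are still
fresh when we come to $F$, and firing $\delta$ on $F'$ can produce exactly~$F$.

After these at most $2k$ firings, at most $k$ firings of rules of $\Sigma_2$
produce the image of~$Q$.
\end{proof}

\end{document}
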